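\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\real}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}

\title{The Leading Constant in the VC Dimension of Fr\'echet Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the range space whose elements are the polygonal curves of $m$ vertices in $\real^d$ and whose ranges are the balls centered at curves of $k$ vertices. Its VC dimension is known to be $O(dk\log(km))$ under the Fr\'echet and weak Fr\'echet distances. For the weak distance, we determine the VC dimension in every dimension up to a factor $1+o(1)$ as $k,m\to\infty$. It is $dk\log_2(km)$ for $d\ge2$ and $\frac12k\log_2m$ for $d=1$. For the Fr\'echet distance, we prove a lower bound of $(1-o(1))(d-4)k\log_2(k^{1/2}m^{3/2})$. When $k\le m$ and $d\to\infty$, this is within a factor $3/2+o(1)$ of the upper bound, and it shows that monotonicity increases the leading constant. On the line, we improve the upper bound for the Fr\'echet distance to the optimal $O(k\log m)$.
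\end{abstract}

\section{Introduction.}

The VC dimension of Fr\'echet balls controls the size of the random samples used for range counting, classification, and clustering of curves~\cite{BR,DNPP}.

Let $\X_\ell^d$ be the set of polygonal curves in $\real^d$ with $\ell$ vertices, where vertices may repeat. A \emph{matching} of $\sigma=(w_1,\ldots,w_k)$ and $\tau=(v_1,\ldots,v_m)$ is a simultaneous continuous motion of two points, one along each curve, from the first vertices to the last ones. Its cost is the largest distance between the two points. The \emph{weak Fr\'echet distance} $\hat d_F(\sigma,\tau)$ is the least cost of a matching. The \emph{Fr\'echet distance} $d_F(\sigma,\tau)$ is the least cost of a matching in which neither point moves backward.

A finite set $T\subset\X_m^d$ is \emph{shattered} if each of its subsets has the form $\{\tau\in T:d_F(\sigma,\tau)\le r\}$ for some $\sigma\in\X_k^d$ and $r\geq0$. The VC dimension $\Delta(d,k,m)$ is the largest size of a shattered set, and $\hat\Delta(d,k,m)$ is its counterpart for $\hat d_F$. Both are nondecreasing in all three arguments. We write $\log$ for $\log_2$ and $[n]$ for $\{1,\ldots,n\}$. The term $o(1)$ tends to zero as $\min\{k,m\}\to\infty$, uniformly in $d$. We assume $k\le m$ only where we say so.

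\subsection{Previous work.}

\noindent\textbf{VC dimension.}
Driemel et al.~\cite{DNPP} proved the upper bounds $O(d^2k^2\log(dkm))$ for $d_F$ and $O(d^2k\log(dkm))$ for $\hat d_F$. Cheng and Huang~\cite{CH}, who treat $k\le m$, and independently Br\"uning and Driemel~\cite{BD} improved both to $O(dk\log(km))$ by counting sign conditions of polynomials. The lower bounds in~\cite{DNPP} are $\Omega(\max\{dk\log k,\log(dm)\})$ for $d\ge4$ and $\Omega(\max\{k,\log m\})$ for $d\ge2$. The term $dk\log k$ comes from a theorem of Csik\'os et al.~\cite{CMK} on unions of halfspaces, which rests on families of rectangles from~\cite{KMP,PT}.

\medskip
\noindent\textbf{Curves on the line.}
Buchin et al.~\cite{BOS} compute $\hat d_F$ in $\real$ from the growing ranges of prefixes and suffixes. A one-sided version of this structure is the worm order of Brightwell and Winkler~\cite{BW}. Blank and Driemel~\cite{BlD} characterize $d_F$ in $\real$ using the signatures of~\cite{DKS} and the visiting orders of~\cite{BDNP}.

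\subsection{Our results.}

\emph{Weak Fr\'echet distance.} We prove in Theorems~\ref{thm:weak} and~\ref{thm:weak1} that
\[
\hat\Delta(d,k,m)=\begin{cases}(1+o(1))\,dk\log(km)&\text{if }d\ge2,\\[2pt] (\frac12+o(1))\,k\log m&\text{if }d=1.\end{cases}
\]
No relation between $d$, $k$, and $m$ is required. Thus counting sign conditions is asymptotically exact already in the plane, whereas on the line it can lose an unbounded factor.

\medskip
\emph{Fr\'echet distance in higher dimensions.} For $d\ge5$ and $k\le m$, Theorem~\ref{thm:strong} gives
\[
(1-o(1))(d-4)\,k\log\bigl(k^{1/2}m^{3/2}\bigr)\le\Delta(d,k,m)\le(1+o(1))\,dk\log(km^2).
\]
Suppose that $d\to\infty$ and $\log k=o(\log m)$. Then the coefficient of $dk\log m$ lies between $3/2$ and $2$ for $d_F$, while it equals $1$ for $\hat d_F$. We do not determine its exact value for $d_F$.

\medskip
\emph{Fr\'echet distance on the line.} Theorem~\ref{thm:strong1} shows that $\Delta(1,k,m)=\Theta(k\log m)$ for all $k,m\ge3$. This removes the $k\log k$ term from the previous upper bound.

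\medskip
In summary, we settle the asymptotics for $\hat d_F$, separate $d_F$ from $\hat d_F$, and improve both upper bounds on the line.

\section{Background results on sign conditions.}

\begin{theorem}[\cite{PR,War}; see {\cite[Theorem 6.2.1]{Mat}}]\label{thm:signs}
For $s\ge\omega\ge2$, any $s$ polynomials of degree at most $t$ in $\omega$ real variables realize at most $(50ts/\omega)^\omega$ sign vectors in $\{-1,0,1\}^s$.
\end{theorem}

\begin{lemma}[\cite{CH}]\label{lem:poly}
Consider curves without edges of length zero. For each $\tau\in\X_m^d$, there are $P=O(km(k+m))$ polynomials of degree $O(1)$ in the $dk+1$ variables $(\sigma,r)$ whose signs determine whether $d_F(\sigma,\tau)\le r$. For $\hat d_F$, one can take $P=O(km)$.
\end{lemma}

We repeat the counting argument of~\cite{BD,CH}, keeping track of the constant. Given a shattered set of size $n\ge\omega=dk+1$, choose a ball for each subset. After enlarging the radii slightly, we may perturb all curves so that Lemma~\ref{lem:poly} applies. Then $2^n\le O(nP/\omega)^\omega$, and hence $n/\omega\le\log P+O(\log\log P)$.

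\begin{corollary}\label{cor:upper}
We have $\hat\Delta(d,k,m)\le(1+o(1))\,dk\log(km)$. If $k\le m$, then $\Delta(d,k,m)\le(1+o(1))\,dk\log(km^2)$.
\end{corollary}

We also use the following fact~\cite{BEHW}. If two families of sets have VC dimension at most $n$, then the intersections of a member of the first with a member of the second form a family of VC dimension $O(n)$.

\section{Encoding bits with rectangle queries.}

In this section all intervals consist of integers, $M$ is a power of two, and $\min\{K,M\}\to\infty$. A \emph{column} is a function $x:[K]\to\mathbb Z_{\ge0}$. A \emph{query} is a pair $(Q,Z)$, where $Q=J\times I$ is a product of intervals with $J\subseteq[K]$, and $Z\subseteq I$ is a union of at most $M$ intervals. The query is \emph{well posed} for $x$ if exactly one $j$ satisfies $(j,x(j))\in Q$. Its \emph{answer} is then whether $x(j)\in Z$.

We want many queries whose answers can be prescribed freely. We use a large-base version of the dyadic rectangles in~\cite{KMP,PT}. The next lemma makes each digit carry almost its full information.

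\begin{lemma}\label{lem:switch}
For large $q$, let $q'=\lfloor q-q/\ln q\rfloor$ and $\ell=\lfloor\log(q/(4\ln^2q))\rfloor$. There are maps $\chi_1,\ldots,\chi_{q'}:[q]\to\{0,1\}^\ell$ such that for all $z_1,\ldots,z_{q'}\in\{0,1\}^\ell$, some permutation $\pi$ of $[q]$ satisfies $\chi_u(\pi(u))=z_u$ for every $u\le q'$.
\end{lemma}
\begin{proof}
Choose all values $\chi_u(a)$ independently and uniformly. Suppose that the conclusion fails. By Hall's theorem, there are $s$ indices $u$, targets $z_u$ for them, and a set of $s-1$ elements that contains all the sets $\chi_u^{-1}(z_u)$. There are at most $q^{3s}$ such choices. At least $q/\ln q$ elements lie outside the chosen set, so each choice occurs with probability at most $\exp(-s2^{-\ell}q/\ln q)\le q^{-4s}$. The failure probability is at most $\sum_{s\ge1}q^{-s}<1$.
\end{proof}

\begin{lemma}\label{lem:address}
There are $(1-o(1))K\log K$ queries and $(1-o(1))K$ disjoint sets of the form $J\times\{a\}$, with $J$ an interval, that have the following property. For any prescribed answers, there is a column $\alpha$ for which all queries are well posed and have these answers, and each set $J\times\{a\}$ contains exactly one point $(j,\alpha(j))$.
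\end{lemma}
\begin{proof}
Let $q=\min\{M,\lfloor\log K\rfloor\}$, and let $L$ be the largest integer with $q^{L+1}\le K$. Then $L\log q=(1-o(1))\log K$. Divide $[K]$ into intervals of length $q^L$, and set $\alpha=0$ on the fewer than $K/q$ leftover indices. We treat each interval $J$ separately. Identify both its indices and the values $0,\ldots,q^L-1$ with the words of $[q]^L$ in lexicographic order.

We choose the digits $\alpha_1,\ldots,\alpha_L$ of $\alpha(j)$ in $L$ steps. After step $s$, the map
\[
j\mapsto(j_1,\ldots,j_{L-s},\alpha_1,\ldots,\alpha_s)
\]
will be a bijection from $J$ to $[q]^L$. This holds for $s=0$. In step $s$, fix $j_1,\ldots,j_{L-s}$ and $\alpha_1,\ldots,\alpha_{s-1}$. Exactly $q$ indices have these digits, one for each value $u$ of $j_{L-s+1}$. Setting $\alpha_s=\pi(u)$, for any permutation $\pi$, maintains the bijection.

For this group of indices, each $u\le q'$, and each $l\le\ell$, we introduce a query. Its rectangle consists of the indices with prefix $j_1\cdots j_{L-s}u$ and the values with prefix $\alpha_1\cdots\alpha_{s-1}$. It asks whether bit $l$ of $\chi_u(\alpha_s)$ is $1$, so $Z$ consists of at most $q$ intervals. The query is well posed by the bijection after step $s-1$. By Lemma~\ref{lem:switch}, we can choose $\pi$ to give all queries of the group their prescribed answers.

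There are $Lq^{L-1}q'\ell=(1-o(1))q^L\log K$ queries for $J$. By the final bijection, each set $J\times\{a\}$ with $0\le a<q^L$ contains exactly one point.
\end{proof}

We call $\alpha$ an \emph{address} and the sets $J\times\{a\}$ \emph{cells}. To \emph{append a digit} to a column $x$ is to replace it by $Mx+y$, where $0\le y(j)<M$. A query keeps its answer if each value $a$ in it is replaced by the interval $[Ma,Ma+M-1]$. After a digit $y$ is appended to an address, each cell gives $\log M$ further queries, which read the bits of $y(j)$ for the index $j$ in that cell.

\begin{corollary}\label{cor:queries}
There are $(1-o(1))K\log(KM)$ queries such that every choice of answers is realized by a column for which they are all well posed.
\end{corollary}

\section{Characterizing Fr\'echet distance on the line.}

This section is needed only for $d=1$. Lemmas~\ref{lem:onesided} and~\ref{lem:weakchar} are versions of ideas in~\cite{BW,BOS}, and Lemmas~\ref{lem:ramp} and~\ref{lem:skeleton} are variants of results in~\cite{BlD,BDNP}. We prove them in the form needed for counting.

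Fix $r>0$. Regard $\tau$ and $\sigma$ as piecewise linear functions on $[1,m]$ and $[1,k]$. A pair $(s,t)$ is \emph{free} if $|\tau(s)-\sigma(t)|\le r$. The \emph{start is blocked} if there are integers $i,j$ with
\[
\min\tau[1,i]>\min\sigma[1,j]+r\quad\text{and}\quad\max\tau[1,i]>\max\sigma[1,j]+r,
\]
or if this holds with the curves exchanged. The \emph{end is blocked} if the start of the reversed curves is blocked.

\begin{lemma}\label{lem:onesided}
Suppose that the start is not blocked, and that $\tau(s)-\sigma(t)\le r$ on $[1,s']\times\{t'\}$ and on $\{s'\}\times[1,t']$. Then this inequality holds along a monotone path from $(1,1)$ to $(s',t')$. The same is true for the inequality $\sigma(t)-\tau(s)\le r$.
\end{lemma}
\begin{proof}
The inequality holds at $(1,1)$. Suppose that we have reached integers $(i,j)$ with $v_i=\min\tau[1,i]$ and $w_j=\max\sigma[1,j]$. Try to advance $\tau$ alone to its next vertex of value at most $v_i$, stopping at $s'$ if that comes first. Likewise, try to advance $\sigma$ alone to its next vertex of value at least $w_j$, or to $t'$. Once $s'$ or $t'$ is reached, we finish along one of the two given segments.

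If both attempts violate the inequality, then $\tau$ has a prefix with minimum $v_i$ and maximum above $w_j+r$, and $\sigma$ has a prefix with maximum $w_j$ and minimum below $v_i-r$. Both can be taken to end at vertices, so the start is blocked.
\end{proof}

\begin{lemma}\label{lem:weakchar}
We have $\hat d_F(\sigma,\tau)\le r$ if and only if $|\min\sigma-\min\tau|\le r$, $|\max\sigma-\max\tau|\le r$, and neither the start nor the end is blocked.
\end{lemma}
\begin{proof}
The first two conditions are clearly necessary. If the start is blocked as displayed above, let $s$ maximize $\tau$ on $[1,i]$ and let $t$ minimize $\sigma$ on $[1,j]$. Every matching meets $[1,s]\times\{t\}$ or $\{s\}\times[1,t]$, and neither segment contains a free pair. The other cases are symmetric.

Conversely, let $s'$ minimize $\tau$ and let $t'$ maximize $\sigma$. Applying Lemma~\ref{lem:onesided} from both ends gives a path from $(1,1)$ to $(m,k)$ on which $\tau-\sigma\le r$. Symmetrically, there is a path on which $\sigma-\tau\le r$. For $\eps>0$, the relatively open sets $\{\tau-\sigma<r+\eps\}$ and $\{\sigma-\tau<r+\eps\}$ cover the parameter rectangle, and each connects the two corners. The rectangle is simply connected, so by the Mayer--Vietoris sequence their intersection connects the corners too. Let $\eps\to0$.
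\end{proof}

A curve $\sigma$ is a \emph{ramp} if it or its negative runs from its minimum to its maximum and satisfies $\sigma(t)-\sigma(t')\le2r$ for all $t<t'$. We say that $\sigma$ \emph{visits} $v_1,\ldots,v_m$ if there are $t_1\le\cdots\le t_m$ such that every $(i,t_i)$ is free.

\begin{lemma}\label{lem:ramp}
If $\sigma$ is a ramp that visits $v_1,\ldots,v_m$, and $(1,1)$ and $(m,k)$ are free, then $d_F(\sigma,\tau)\le r$.
\end{lemma}
\begin{proof}
To \emph{insert a zigzag} into a curve $\lambda$ is to replace a piece $xy$ of an edge, with $|x-y|\le2r$, by $(x,y,x,y)$. This preserves $d_F(\lambda,\tau)\le r$. Indeed, say $x<y$. While $\lambda$ moves from $x$ to $y$, its partner moves from a value at most $x+r$ to a value at least $y-r$. At some moment the partner lies in $[y-r,x+r]$, and it can wait there during the zigzag.

Every ramp arises from a segment by such insertions. To see this, delete the vertices at which it does not turn. If more than one edge remains, a shortest inner edge has length at most $2r$ and is no longer than either neighbor. Deleting its endpoints undoes an insertion and leaves a ramp.

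Now assume that $\sigma$ rises. Choose the visiting times $t_i$ as early as possible, and let $\lambda=(\sigma(t_1),\ldots,\sigma(t_m),w_k)$. Matching $\sigma(t_i)$ with $v_i$ gives $d_F(\lambda,\tau)\le r$. Let the $h$-th maximal descent of $\lambda$ go from $y_h$ to $z_h$. Since the times are earliest, its top is matched with a vertex of value $y_h+r$, and its bottom with a vertex of value $z_h-r$.

Among all $a_1\le b_1\le a_2\le b_2\le\cdots$ with $\sigma(a_h)\ge y_h$ and $\sigma(b_h)\le z_h$, choose times that maximize $\sum_h(\sigma(a_h)-\sigma(b_h))$. They cut $\sigma$ into pieces that stay between their end values. As $\sigma(a_h)-\sigma(b_h)\le2r$, all pieces are ramps, and we have $\sigma(a_h)\le y_h+2r$ and $\sigma(b_h)\ge z_h-2r$. Hence we can extend each top of $\lambda$ to $\sigma(a_h)$, and each bottom to $\sigma(b_h)$, while $\tau$ waits. Inserting zigzags turns the resulting curve into $\sigma$.
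\end{proof}

Let $\{1,k\}\subseteq J\subseteq[k]$. A \emph{$J$-skeleton} is a sequence of free pairs from $(1,1)$ to $(m,k)$, nondecreasing in both coordinates, in which each $i\in[m]$ occurs as a first coordinate and each $j\in J$ as a second coordinate.

\begin{lemma}\label{lem:skeleton}
Suppose that some curve of $\X_m^1$ is within Fr\'echet distance $r$ of $\sigma$. There is a set $J$ of at most $m+4$ indices such that, for every $\tau\in\X_m^1$, we have $d_F(\sigma,\tau)\le r$ if and only if $\hat d_F(\sigma,\tau)\le r$ and a $J$-skeleton exists.
\end{lemma}
\begin{proof}
Choose $j_1<\cdots<j_p$ such that the differences $w_{j_{h+1}}-w_{j_h}$ alternate in sign and exceed $2r$ in absolute value. Maximize $p$, and then the sum of these absolute values. If $p=1$, let $w_{j_1}$ be a maximum of $\sigma$. The partners of these vertices in a monotone matching of cost at most $r$ alternately rise and fall, so $p\le m$.

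By maximality, each $\sigma[j_h,j_{h+1}]$ is a ramp. Moreover, the range of $\sigma[1,j_1]$ has length at most $2r$ and has $w_{j_1}$ as an endpoint, and similarly for $\sigma[j_p,k]$. Let $J$ consist of $1,k,j_1,\ldots,j_p$ and, for each of these two end pieces, an index attaining the other endpoint of its range.

Necessity is clear. For sufficiency, cut both curves at skeleton pairs $(s_h,j_h)$. Lemma~\ref{lem:ramp} handles the middle pieces. By symmetry it remains to treat the first piece, with range $[a,b]$ and $w_{j_1}=b$.

Call $s\in[1,s_1]$ \emph{safe} if $\tau(s)\in[b-r,a+r]$. Then $(s,t)$ is free for all $t\le j_1$. The skeleton supplies values $\tau(s)\le a+r$ and $\tau(s_1)\ge b-r$ with $s\le s_1$, so a safe point exists. The other points form excursions above or below $[b-r,a+r]$. The extreme value of an excursion is attained at a vertex or at $s_1$, so the skeleton gives it a partner $t\le j_1$. The closure of the excursion is free at that time $t$. These times are nondecreasing, and we can use $t=j_1$ for an excursion that contains $s_1$.

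We therefore traverse each excursion while $\sigma$ waits, and we advance $\sigma$ at safe points. If $s=1$ is not safe, we instead traverse the first excursion by Lemma~\ref{lem:onesided}, with $s'$ the first safe point and $t'$ the time of that excursion. The start is not blocked by Lemma~\ref{lem:weakchar}, and one of the two inequalities for freeness holds throughout $[1,s']\times[1,t']$.
\end{proof}

\section{Applications.}

In the first two constructions, we fix one column for each choice of answers. Only finitely many curves then occur. The number $\eps>0$ is chosen last, and the constants in $O(\eps)$ may depend on everything else.

\subsection{Weak Fr\'echet distance in two or more dimensions.}

The center will run back and forth along a fixed track, storing one entry of every column in each pass. A curve in the shattered set will search the passes for an entry that answers its query. The arrangement of alternatives is in the spirit of the OR-gadgets in~\cite{Bri,BOS}. The radius is $1$.

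\medskip
\noindent\textbf{Passes and sensors.}
Let $g=\lfloor\log\min\{k,m\}\rfloor$. The \emph{track} $(c_{-1},c_0,\ldots,c_{g+1})$ is a staircase whose edges are alternately $30e_1$ and $30e_2$. A \emph{pass} has the vertices $c_h+\eps\xi_h$ for $0\le h\le g$, where $\xi_h\in\real^d$ and $\xi_0=\xi_g=0$.

For $1\le h\le g-2$, we place $d$ \emph{sensors} $(p,n)$ on the edge $c_hc_{h+1}$. Here $p=(1-a)c_h+ac_{h+1}$, and $n$ is a standard basis vector orthogonal to the edge. We take $a=1/3$ with all $d-1$ choices of $n$, and $a=2/3$ with the one choice in $\{e_1,e_2\}$. The \emph{reading} of a pass at the sensor is $\langle n,\bar\xi\rangle$, where $\bar\xi=(1-a)\xi_h+a\xi_{h+1}$.

All $d(g-2)$ readings can be prescribed freely. The two sensors of an edge with $n\in\{e_1,e_2\}$ prescribe $\langle n,\xi_h\rangle$ and $\langle n,\xi_{h+1}\rangle$, and consecutive edges use different such $n$. For any other $n$, we solve for $\langle n,\xi_2\rangle,\ldots,\langle n,\xi_{g-1}\rangle$ in turn.

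The \emph{detour} at a sensor $(p,n)$ for an integer interval $[x_1,x_2]$ is the curve
\[
\bigl(p,\ \ p+n+\eps(x_1-\tfrac12)n,\ \ p-n+\eps(x_2+\tfrac12)n,\ \ p\bigr).
\]

\begin{lemma}\label{lem:detour}
Let a pass have integer reading $x$ at the sensor. If $x\in[x_1,x_2]$, the detour lies within distance $1$ of the point $p+\eps\bar\xi$ of the pass. Otherwise, some vertex of the detour is at distance more than $1$ from the pass.
\end{lemma}
\begin{proof}
The distance from $p\pm n+\eps\theta n$ to $p+\eps\bar\xi$ is $1\pm\eps(\theta-x)+O(\eps^2)$. The component of their difference along the perturbed edge is $O(\eps)$, so the distance to that edge has the same expansion. The other edges are at distance more than $8$. The first assertion now follows by convexity, and the second directly.
\end{proof}

\noindent\textbf{The center.}
Designate one sensor as the \emph{key}, and assign a column $x_b$ to each other sensor $b$. Let $K$ be odd. For $j\in[K]$, pass $j$ reads $j$ at the key and $x_b(j)$ at sensor $b$. The \emph{core} consists of the edge $c_{-1}c_0$, the passes $1,\ldots,K$ traversed alternately forward and backward, and the edge $c_gc_{g+1}$.

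Let $u=(1/d,\ldots,1/d)$. Let $A$ be the track traversed from $c_{g+1}$ to $c_{-1}$, with one loop $(p,p+u,p-u,p)$ inserted at each of the $2(g-2)$ sensor locations. We have $\|u\|\le1$ and $\|n-u\|^2=1-1/d$. Hence a point that moves back and forth on $A$ can follow, within distance $1$, any walk along the track with any detours. The center $\sigma$ is the concatenation of $A$, the core, and $A$. It has $Kg+O(g)$ vertices, independently of $d$.

\medskip
\noindent\textbf{The curve of a query.}
Consider a sensor $b$ and a query $(J\times I,Z)$, where $Z$ is the union of the intervals $I_1,\ldots,I_t$. The curve $O_i$ follows the track in three strokes: from $c_{-1}$ to $c_g$, back to $c_0$, and on to $c_{g+1}$. On the middle stroke it makes the detour for $J$ at the key and the detour for $I_i$ at $b$. Writing a bar for reversal, let
\[
\tau=\bar O_1O_1\,\bar O_2O_2\cdots\bar O_tO_t\,\bar O_t .
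\]
This curve has $O(Mg)$ vertices.

\begin{lemma}\label{lem:search}
We have $\hat d_F(\sigma,\tau)\le1$ if and only if $x_b(j)\in Z$ for some $j\in J$.
\end{lemma}
\begin{proof}
Suppose that $j\in J$ and $x_b(j)\in I_i$. The parts of $\tau$ before and after $O_i$ both run from $c_{g+1}$ to $c_{-1}$. We match them with the two copies of $A$. Moving back and forth on the first stroke of $O_i$, we follow the core up to the endpoint $c_g$ of pass $j$. We then match the middle stroke with pass $j$, traversed toward $c_0$, using Lemma~\ref{lem:detour}. On the last stroke we follow the core from there to its end.

Conversely, take a matching of cost at most $1$. During some time interval, the point on $\sigma$ stays in the core and moves from its beginning to its end. The point on $\tau$ meanwhile moves from near $c_{-1}$ to near $c_{g+1}$. So, in some copy of some $O_i$, it crosses the shortest subcurve that contains both detours. Consider a time interval in which it crosses this subcurve without leaving it. The subcurve is at distance more than $1$ from the edges $c_{-1}c_0$ and $c_gc_{g+1}$, so the point on $\sigma$ stays in one pass $j$. Lemma~\ref{lem:detour} gives $j\in J$ and $x_b(j)\in I_i$.
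\end{proof}

For a well posed query, the condition in Lemma~\ref{lem:search} is its answer. Applying Corollary~\ref{cor:queries} to each sensor other than the key, we shatter
\[
(1-o(1))\bigl(d(g-2)-1\bigr)K\log(KM)
\]
curves. We can take $K=k/g-O(1)$ and $M=\Theta(m/g)$, so that $\log(KM)=(1-o(1))\log(km)$. Corollary~\ref{cor:upper} supplies the matching upper bound.

\begin{theorem}\label{thm:weak}
Uniformly for $d\ge2$, we have $\hat\Delta(d,k,m)=(1+o(1))\,dk\log(km)$.
\end{theorem}

\subsection{Fr\'echet distance in higher dimensions.}

We first realize queries by monotone matchings. We then use monotonicity to read a second appended digit, which Corollary~\ref{cor:upper} rules out for $\hat d_F$ when $\log k=o(\log m)$. The price is that this digit must be stored in two vertices. Let $D=d-4\ge1$. The radius is $3$.

\medskip
\noindent\textbf{The center.}
Let $c_0,c_1,c_2,c_3$ now be the corners $(0,0),(1,0),(1,1),(0,1)$ of a square in the first two coordinates, with indices modulo $4$. Given columns $x_{h,b}$ for $0\le h\le3$ and $b\in[D]$, define
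\[
w_{j,h}=\bigl(c_h,\ \eps j,\ \eps x_{h,1}(j),\ldots,\eps x_{h,D}(j),\ 0\bigr).
\]
The center $\sigma=(c_3,w_{1,0},w_{1,1},w_{1,2},w_{1,3},w_{2,0},\ldots,w_{K,3},c_0)$ has $4K+2$ vertices. It lies in the hyperplane $\Pi$ where the last coordinate vanishes, within distance $3$ of the origin $o$. Let $N\ge M^2$ exceed all column values.

\medskip
\noindent\textbf{Balls and gates.}
Fix $h$ and $b$. For a point of $\Pi$, let $\eps t^-$ and $\eps t^+$ be its coordinates from $c_h$ along the sides toward $c_{h-1}$ and $c_{h+1}$. Let $\eps\kappa$ be its third coordinate, and let $\eps X$ be its coordinate for column $b$. We have $t^+=0$ on the edge entering $w_{j,h}$, and $t^-=0$ on the edge leaving it. On both edges,
\begin{equation}\label{eq:local}
\kappa=j+O\bigl(\eps(t^-+t^+)\bigr),\qquad X=x_{h,b}(j)+O\bigl(\eps(t^-+t^+)\bigr).
\end{equation}

For a nonconstant affine function $\phi(t^-,t^+,\kappa,X)$, let $B(\phi)\subset\Pi$ be the ball of radius $1/10$ that lies in the halfspace $\phi\ge0$ and touches its boundary at the point nearest to $c_h$. Suppose that a point is within $O(\eps)$ of $c_h$ and that $\phi$ exceeds a positive constant there. Then the point lies in $B(\phi)$ for small $\eps$.

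The \emph{gate} for a rectangle $Q=[j_1,j_2]\times[x_1,x_2]$ consists of the four balls
\[
B\Bigl(\phi+\frac12-\frac{t^-+t^+}{10N}\Bigr),\qquad \phi\in\{\kappa-j_1,\ j_2-\kappa,\ X-x_1,\ x_2-X\}.
\]
If $(j,x_{h,b}(j))\in Q$, all four contain the points with $t^-+t^+\le3N$ on the two edges at $w_{j,h}$.

A \emph{program} is a list of items, each a gate or a single ball in $\Pi$ of radius at most $3$. The \emph{lift} of a ball of radius $\rho$ is the point at height $\sqrt{9-\rho^2}$ above its center. Thus the ball consists of the points of $\Pi$ within distance $3$ of its lift. The curve $\tau$ of a program starts at $o$. For each item in turn, it runs through the lifts of the item's balls and returns to $o$.

\begin{lemma}\label{lem:program}
If one can choose a point of $\sigma$ for each item, in order, that lies in all balls of the item, then $d_F(\sigma,\tau)\le3$. Conversely, if $d_F(\sigma,\tau)\le3$, then $\sigma$ meets all balls in order, and it meets the balls of a gate for $Q$ on the two edges at a vertex $w_{j,h}$ with $(j,x_{h,b}(j))\in Q$.
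\end{lemma}
\begin{proof}
For the first claim, move $\sigma$ only while $\tau$ is at $o$. For the second, take the partners of the lifts in a matching. The four lifts of a gate have the same height. While $\tau$ runs through them, its partner therefore stays within $1/4$ of $c_h$, and hence on the edges at one vertex of $\sigma$. By~\eqref{eq:local}, each function of the gate is largest at that vertex. So all four are nonnegative there. The two end vertices of $\sigma$ are excluded because they have $\kappa=0$.
\end{proof}

\noindent\textbf{Answering a query.}
Let $(Q,Z)$, with $Q=J\times I$, be well posed for $x_{h,b}$. Let $(j,x)$ be the point of the column in $Q$. The program consists of:
\begin{enumerate}
\item the gate for $Q$ and the ball $B(X+1-t^-)$;
\item for each maximal interval $[a,a']$ of $I\setminus Z$, in increasing order, the ball $B(\psi)$ with
\[
\psi=\frac{t^-}{a'+3/2}+\frac{t^+}{N-a+1/2}-1;
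\]
\item the ball $B(N-X-t^+)$ and the gate for $Q$.
\end{enumerate}
By Lemma~\ref{lem:program}, the balls in the second part must be met between two points: the point $t^-=x+1$ on the edge entering $w_{j,h}$ and the point $t^+=N-x$ on the edge leaving it. These values are accurate up to $O(\eps)$. At the first point, $\psi$ is positive if $x>a'$ and negative otherwise. At the second, it is positive if $x<a$ and negative otherwise.

If $x\in[a,a']$, then $\psi$ is negative between the two points, so $d_F(\sigma,\tau)>3$. If $x\in Z$, move both points slightly toward $w_{j,h}$. The first then serves for part 1 and the intervals below $x$, and the second for the remaining items. Hence $d_F(\sigma,\tau)\le3$ exactly when the answer is yes.

\medskip
\noindent\textbf{Reading a second digit.}
Let $h\in\{0,1\}$. For an address $\alpha$ and digit columns $y,y',\xi$, put
\begin{equation}\label{eq:pair}
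x_{h,b}=M^2\alpha+My+\xi,\qquad x_{h+2,b}=M^2\alpha+My'+(M-1-\xi).
\end{equation}

\begin{lemma}\label{lem:second}
For every cell $J\times\{a\}$ and every $S\subseteq\{0,\ldots,M-1\}$, there is a program with $O(M)$ items whose curve satisfies $d_F(\sigma,\tau)\le3$ if and only if $\xi(j)\in S$. Here $j$ is the index in $J$ with $\alpha(j)=a$.
\end{lemma}
\begin{proof}
By the symmetry of the square, assume that $h=0$. Write $y$ and $\xi$ for $y(j)$ and $\xi(j)$. The rectangle $Q=J\times[M^2a,M^2a+M^2-1]$ selects the index $j$ in both columns. The affine function $z=X-M^2a+1$ has the value $z_0=My+\xi+1$ at $w_{j,0}$.

The program begins with a \emph{table} at $c_0$. This is the gate for $Q$, followed by $B(z-t^-)$ and $B(\phi_0),\ldots,B(\phi_{M-1})$, where
\[
\phi_i=\Bigl(1+\frac{M^2-iM}{(i+1)M+1/2}\Bigr)t^-+t^+-z-M^2+iM.
\]
The first two items force $\sigma$ to reach the point $t^-=z_0$ on the edge entering $w_{j,0}$. Here and below we suppress errors of $O(\eps)$ in the local coordinates. At this point,
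\[
\phi_i=(M^2-iM)\Bigl(\frac{z_0}{(i+1)M+1/2}-1\Bigr).
\]
This is positive for $i<y$ and negative for $i\ge y$, and $\phi_i$ decreases along the rest of the edge. On the next edge, $\phi_i\ge0$ means $t^+\ge M^2+z_0-iM$. Taking $i=y$, we see that the table cannot be completed before the point
\[
P:\quad t^+=M^2+\xi+1\quad\text{on the edge leaving }w_{j,0}.
\]
It can be completed slightly after $P$. Indeed, meet the items that precede $B(\phi_y)$ slightly after $t^-=z_0$, and the others slightly after $P$. Thus the table cancels the digit $y$.

The program ends with the same table at $c_2$, listed in reverse order and with $t^-$ and $t^+$ exchanged. By~\eqref{eq:pair}, it must be begun no later than the point
\[
P':\quad t^-=M^2+M-\xi\quad\text{on the edge entering }w_{j,2},
\]
and it can be begun slightly before $P'$.

Between the tables we list a ball $R_i$ for each digit $i\notin S$, in decreasing order. It has radius $\sqrt5$, its center is $(-1,2)+O(\eps)$ in the plane of the square, and its boundary passes through
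\[
\bigl(\eps(M^2+i+\tfrac12),\,0\bigr)\quad\text{and}\quad\bigl(1,\,1-\eps(M^2+M-i-\tfrac12)\bigr).
\]
The squared distance from this center increases along $c_0c_1$ and decreases along $c_1c_2$, at a rate of at least $1$. The coordinates of $\sigma$ outside the plane add only a nonnegative $O(\eps^2)$ to it. So $R_i$ contains $P$ if $i>\xi$, contains $P'$ if $i<\xi$, and misses the subcurve from $P$ to $P'$ if $i=\xi$. These statements remain true when $t^+$ and $t^-$ change by less than $1/4$. Lemma~\ref{lem:program} completes the proof.
\end{proof}

All programs give curves with $O(M)$ vertices, so we take $M=\Theta(m)$ and $K=\lfloor(k-2)/4\rfloor$. Applying Corollary~\ref{cor:queries} to the $4D$ columns separately shatters $(1-o(1))Dk\log(km)$ curves.

Alternatively, group the columns into the $2D$ pairs~\eqref{eq:pair}. In each pair, use ordinary queries for the address and for the bits of $y$ and $y'$, and use Lemma~\ref{lem:second} for the bits of $\xi$. We can prescribe all answers by choosing the address first and then the three digits in every cell. This shatters $(1-o(1))\,2DK(\log K+3\log M)$ curves.

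\begin{theorem}\label{thm:strong}
Uniformly for $d\ge5$,
\[
\Delta(d,k,m)\ge(1-o(1))(d-4)\,k\log\max\{km,\ k^{1/2}m^{3/2}\}.
\]
If $k\le m$, then $\Delta(d,k,m)\le(1+o(1))\,dk\log(km^2)$.
\end{theorem}

\subsection{Weak Fr\'echet distance on the line.}

For the lower bound we encode set disjointness, as was done for other Fr\'echet problems in~\cite{DP}. Our encoding works for both distances, and its size does not depend on the universe.

\begin{lemma}\label{lem:lower1}
For $k,m\ge3$, both $\Delta(1,k,m)$ and $\hat\Delta(1,k,m)$ are at least $\lfloor(k-1)/2\rfloor\lfloor\log(m-1)\rfloor$.
\end{lemma}
\begin{proof}
For subsets $A=\{a_1<\cdots<a_p\}$ and $B=\{b_1<\cdots<b_q\}$ of $[N-1]$, let
\[
\sigma=(a_1,-a_1,\ldots,a_p,-a_p,N),\qquad\tau'=(-b_1,b_1,\ldots,-b_q,b_q,-N).
\]
Let $r=N$ and $\tau=\tau'+r+\frac12$. A pair $(s,t)$ is free exactly when $\tau'(s)+\frac12\le\sigma(t)$.

Suppose that $A\cap B=\emptyset$, and set $a_{p+1}=b_{q+1}=N$. From the position $\sigma=a_i$, $\tau'=-b_j$, advance $\sigma$ to $a_{i+1}$ if $a_i<b_j$, and advance $\tau'$ to $-b_{j+1}$ if $b_j<a_i$. All pairs on the way are free, so $d_F(\sigma,\tau)\le r$. If $x\in A\cap B$, consider the first moment at which $\sigma$ reaches its vertex $-x$ or $\tau'$ reaches its vertex $x$. Both have stayed in $[-x,x]$, so the current pair is not free. Thus $\hat d_F(\sigma,\tau)>r$.

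Now take $p=\lfloor(k-1)/2\rfloor$ disjoint blocks of $2^L$ integers, where $L=\lfloor\log(m-1)\rfloor$. For each block and each $l\in[L]$, let $B$ consist of the elements whose offset in the block has bit $l$ equal to zero. The sets $A$ with one element in each block shatter these $pL$ curves.
\end{proof}

For the upper bound, let $T\subset\X_m^1$ be a set of $n\ge k$ curves shattered under $\hat d_F$. We may assume that all radii are positive. Let $U$ be the set of vertex values in $T$. The \emph{position} of a number relative to a finite set is the result of comparing it with every element.

For $a,b\in\real$, consider the curves of $T$ that have a prefix, ending at a vertex, with minimum above $a$ and maximum above $b$. We call this a \emph{conflict set}. Three more kinds arise by replacing ``above'' with ``below'' in both places, by using suffixes, or both. For a fixed kind and a fixed position of $b$ relative to $U$, the conflict sets are nested, so each is determined by its size. In particular, there are $O(nm)$ conflict sets of any given size.

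Call a conflict set \emph{large} if its size exceeds $h=\lceil4\log m\rceil$. For a uniformly random $S\subseteq T$, the expected total size of the large conflict sets contained in $S$ is
\[
O(nm)\sum_{i>h}i2^{-i}\le\frac{n}{2m}
\]
when $m$ is large. So, for at least $2^{n-1}$ sets $S$, these conflict sets cover at most $n/m$ curves. We count such sets $S$.

Let $S$ be the set of curves outside the ball with center $\sigma$ and radius $r$. Delete repeated consecutive vertices of $\sigma$ and inner vertices where it does not turn. At most $\lceil k/2\rceil$ of the remaining vertices are local maxima. A new prefix maximum occurs only at the first vertex or at a local maximum, and no later than the first global maximum. The symmetric statement holds for suffixes. So the numbers of distinct prefix maxima and of distinct suffix maxima add up to at most $k/2+4$.

By Lemma~\ref{lem:weakchar} and nestedness, $S$ is the union of the following sets. The first consists of the curves whose minimum or maximum differs from that of $\sigma$ by more than $r$. The others are two conflict sets for each prefix or suffix maximum $H$, with $b=H+r$ and $b=H-r$. Hence $S$ is determined by:
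\begin{enumerate}
\item the first set and the order of the numbers $v\pm r$, $v\in U$, for which there are $(nm)^{O(1)}$ choices;
\item the union of those conflict sets that are large, for which there are $2^{o(n)}$ choices;
\item a set of at most $k/2+4$ records, one for each $H$.
\end{enumerate}
A record states whether $H$ belongs to a prefix or a suffix, gives its position relative to the numbers $v\pm r$, and gives the size of each of its two conflict sets or says that it is large. There are $O(nmh^2)$ possible records. Therefore
\[
2^{n-1}\le(nm)^{O(1)}\,2^{o(n)}\,O(nmh^2/k)^{k/2+4}.
\]
Taking logarithms gives $n/k\le(\frac12+o(1))(\log m+\log(n/k))$, and so $n\le(\frac12+o(1))k\log m$. This matches Lemma~\ref{lem:lower1}.

\begin{theorem}\label{thm:weak1}
We have $\hat\Delta(1,k,m)=(\frac12+o(1))\,k\log m$.
\end{theorem}

\subsection{Fr\'echet distance on the line.}

We show that $\Delta(1,k,m)=O(k\log m)$. By~\cite{CH} we may assume that $3\le m\le k$. Theorem~\ref{thm:weak1} and monotonicity give $\hat\Delta(1,k,m)=O(k\log m)$. By Lemma~\ref{lem:skeleton} and the fact on intersections in Section~2, it suffices to bound the VC dimension of the ranges
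\[
\{\tau:\text{a $J$-skeleton exists}\},
\]
taken over all $\sigma$, $r$, and $J$ with $|J|\le m+4$.

Fix a set $T$ of $n\ge k$ curves, with vertex values $U$. For each $\tau\in T$, $i\in[m]$, and $j\in J$, we run a \emph{probe} along $\sigma$. It starts at time $j$ and visits $v_i,v_{i+1},\ldots$ as early as possible. Each visit is a \emph{step}, and there are at most $N=nm^2(m+4)$ steps in total. We record:
\begin{enumerate}
\item the set $J$ and the direction of each edge of $\sigma$;
\item the order, including ties, of the numbers $v$, $v\pm r$, $w_j$, and $w_j\pm r$, for $v\in U$ and $j\in J$;
\item the total number of steps taken on each edge of $\sigma$, omitting those that a probe takes at its starting time.
\end{enumerate}
The second item involves at most $m+5$ real variables. By Theorem~\ref{thm:signs}, there are at most $2^{O(k)}(nm)^{O(m)}\binom{N+k}{k}$ records.

\begin{lemma}
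The record determines which curves of $T$ have a $J$-skeleton.
\end{lemma}
\begin{proof}
The values at which a probe takes its steps are determined in advance. Starting from $w_j$, each is the point of the next interval $[v-r,v+r]$ nearest to the previous value. Item 2 identifies these values and their order.

We claim that the record determines the progress of every probe at every vertex of $\sigma$. Suppose that it is known at one vertex and that the next edge ascends. For each started probe, list its upcoming values, stopping before the first one that is smaller than its predecessor. The steps taken on this edge are exactly the listed values that do not exceed the end of the edge. They are the smallest entries of the combined list, so their number identifies them. Descending edges are symmetric, and the claim follows by induction.

A skeleton exists if and only if there are nondecreasing parameters $s_j$, $j\in J$, with $s_1=1$ and $s_k=m$, that satisfy two conditions. First, every $(s_j,j)$ is free. Second, for consecutive $j<j'$ in $J$, the subcurve $\sigma[j,j']$ visits the vertices of $\tau$ strictly between $s_j$ and $s_{j'}$.

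The probes decide the second condition. For two centers with the same record, item 2 gives an increasing bijection of $\real$ that fixes $U$ and maps the numbers $w_j\pm r$ of one center to those of the other. It induces a reparameterization of $\tau$ that fixes the vertices and transfers the first condition.
\end{proof}

Since $3\le m\le k$, we have $m\log k\le k\log m$, and hence $m\log(nm)\le2k\log(nm/k)$. The logarithm of the number of records is therefore $O(k\log(nm/k))$. If $T$ is shattered, then $n/k=O(\log m+\log(n/k))$, which gives $n=O(k\log m)$. Lemma~\ref{lem:lower1} is the matching lower bound.

\begin{theorem}\label{thm:strong1}
For all $k,m\ge3$, we have $\Delta(1,k,m)=\Theta(k\log m)$.
\end{theorem}

\section{Conclusion.}

We have found the VC dimension of weak Fr\'echet balls asymptotically in every dimension. For the Fr\'echet distance, the exact constant remains open. When $d\to\infty$ and $\log k=o(\log m)$, it lies between $3/2$ and $2$. The gap arises because Lemma~\ref{lem:second} needs two copies of the second digit, while the count of sign conditions allows for one. We do not know whether the duplication can be avoided.

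\end{document}
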